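\documentclass[aps,prl,twocolumn,amsmath,amssymb,10pt]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Phase separation, spinodal and bridging transitions of quantum droplets in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An array of two-dimensional quantum droplets in an optical lattice is expected, on numerical grounds, to develop vacancies below a critical filling. In this letter, we analyze its stability rigorously within the extended Gross-Pitaevskii equation, allowing arbitrary density imbalance between sites. At every lattice depth, the ground state is either lattice periodic or macroscopically phase separated, which excludes a vacancy supersolid as a ground state. For tight wells we obtain the phase diagram at all fillings. The critical filling vanishes as $d/\sqrt{2V_0}$ instead of saturating, and the phonon instability begins only at $e^{-1/2}$ times this value. We give the first corrections to both thresholds and the five lowest synchronous frequencies in closed form. For wide wells we prove that two further first-order transitions occur above the critical filling, where the droplets join and where the voids between them close.
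\end{abstract}

\maketitle

In a Bose mixture whose mean-field interactions nearly cancel, the Lee-Huang-Yang energy can stabilize a dilute liquid\,\cite{Petrov2015,Petrov2016}. Droplets of this liquid have been produced with potassium atoms\,\cite{Cabrera2018,Semeghini2018}. The uniform two-dimensional (2D) liquid has two characteristic densities. Below the first, a droplet surrounded by vacuum has lower energy\,\cite{Petrov2016}. Below the second, the spinodal, small modulations grow\,\cite{Otajonov2022}.

External potentials change this picture. In harmonic traps, a minimum of the chemical potential has been found in one dimension\,\cite{Zezyulin2023}, and the collective modes have been computed in two\,\cite{Fei2024}. In optical lattices, much of the work concerns droplets that cover finitely many sites\,\cite{Zheng2021,Kartashov2024}. The infinite 2D array was studied numerically by Nie, Zheng and Yang\,\cite{Nie2023}. They computed its Bogoliubov spectrum and argued that it is stable when the energy per atom increases with the filling. For lattice constant $d=5$ and depth $V_0$, they fitted the critical filling by $0.661+5.59/(V_0+0.156)$. They also suggested that small fluctuations create vacancies below this filling, and that an array of vacancies may form a supersolid. Their calculations kept all sites equivalent, so these suggestions remained untested.

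In this letter, we remove that restriction. We first determine the structure of the ground state for every $V_0$ and $d$, and show that the array survives as a metastable state below the critical filling. The rest of the phase diagram is controlled by the frequency $\omega_h$ of a single well. For large $\omega_h$ there is exactly one transition, which we locate together with its spinodal and its spectral signature. For small $\omega_h$ there are at least three transitions, two of which are missed by the energy-per-atom criterion. No numerical simulation is used.

The symmetric mixture is described by the dimensionless equation\,\cite{Petrov2016,Nie2023}
\begin{equation}\label{gpe}
i\partial_t\phi=H_0\phi+g(|\phi|^2)\phi,\qquad g(\rho)=\rho\ln\rho,
\end{equation}
where $H_0=-\frac12\nabla^2+V$ and
\begin{equation}
V=V_0\left[\sin^2(\pi x/d)+\sin^2(\pi y/d)\right].
\end{equation}
The energy is
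\begin{equation}
E=\int\left[\tfrac12|\nabla\phi|^2+V|\phi|^2+W(|\phi|^2)\right]d\bm r,
\end{equation}
with $W(\rho)=\frac12\rho^2\ln(\rho/\sqrt e)$. We write $\omega_h=\sqrt{2V_0}\,\pi/d$ and $E_R=\pi^2/(2d^2)$, and $E_0$ is the bottom of the spectrum of $H_0$. The free liquid has density $\rho_0=e^{-1/2}$ and chemical potential $\mu_0=-\rho_0/2$.

By an \textit{array} we mean a positive, lattice-periodic solution of
\begin{equation}\label{stat}
\tfrac12\nabla^2\psi=U\psi,\qquad U=V+g(\rho)-\mu,\qquad \rho=\psi^2.
\end{equation}
Its filling $N_s$ is the atom number per site. Integrating Eq.\,\eqref{stat} against $\psi$, and evaluating it at the maximum of $\psi$, gives
\begin{equation}\label{easy}
E_0+\min g(\rho)\le\mu,\qquad g(\max\rho)\le\mu.
\end{equation}
Let $E_s(N_s)$ be the least energy per site among lattice-periodic functions, and let $\bar E_s$ be its convex envelope. The critical filling $N_c$ is the smallest filling at which $\varepsilon=E_s/N_s$ attains its minimum. Elliptic estimates, the strong maximum principle and the Harnack inequality are used in their standard forms\,\cite{GT}.

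We begin with the ground state of $L\times L$ sites with periodic boundaries and mean filling $N_s$.

(I) \textit{For all $V_0$ and $d$, the ground-state energy per site tends to $\bar E_s(N_s)$ as $L\to\infty$. Where $E_s=\bar E_s$, one array is the unique ground state for every $L$, up to a constant phase. The other fillings form open windows, the first being $0<N_s<N_c$. Inside a window, no periodic state of any supercell attains $\bar E_s$, and every ground state separates into macroscopic domains with total wall length $O(L)$.}

To prove this, cut the plane along the mirror lines $x,y\in(d/2)\mathbb Z$ into quarter cells. The filling of a quarter is four times its atom number. Let $\gamma(\mu)$ be the minimum of $G_\mu=E-\mu\int|\phi|^2$ on one quarter with free boundaries. Since $W$ is superlinear, the minimum is attained by a nonnegative function obeying Neumann conditions. Its extension by reflections is the vacuum or an array, and we call it a pure phase. Conversely, a periodic function restricts to four quarters. Hence
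\begin{equation}\label{leg}
4\gamma(\mu)=\min_{N_s\ge0}\,[E_s(N_s)-\mu N_s],
\end{equation}
and the fillings of pure phases are exactly those with $E_s=\bar E_s$.

Pure phases are ordered, by an argument familiar from Moser's theory of periodic variational problems\,\cite{Moser1986}. Let $\psi_1,\psi_2$ belong to $\mu_1\le\mu_2$. Then
\begin{align}
&G_{\mu_1}[\min(\psi_1,\psi_2)]+G_{\mu_2}[\max(\psi_1,\psi_2)]\notag\\
&\quad=\gamma(\mu_1)+\gamma(\mu_2)-(\mu_2-\mu_1)\int(\psi_1^2-\psi_2^2)_+.
\end{align}
If $\mu_1<\mu_2$, this forces $\psi_1\le\psi_2$. If $\mu_1=\mu_2$, it shows that $\max(\psi_1,\psi_2)$ is also a solution. In both cases the strong maximum principle implies that two distinct pure phases are strictly ordered at every point. A pure phase is therefore determined by its filling.

By Eq.\,\eqref{easy} and elliptic estimates, the pure phases with $\mu$ in a compact interval form a compact set. By Eq.\,\eqref{leg}, their fillings diverge as $\mu\to\infty$. The missing fillings thus form bounded open windows $(N_-,N_+)$. The two edge phases $\psi_\pm$ of a window share a value of $\mu$, since otherwise an intermediate $\mu$ would supply a pure phase between them.

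The vacuum is a pure phase exactly when $\mu\le\mu_c=\inf\varepsilon$, and it is the only one for $\mu<\mu_c$. A small multiple of the linear ground state has negative interaction energy, so $\mu_c<E_0$. The first inequality in Eq.\,\eqref{easy} then keeps arrays with $\mu$ near $\mu_c$ away from the vacuum. Letting $\mu\downarrow\mu_c$, we find a least nonzero pure phase, and it has $\varepsilon=\mu_c$. Hence $N_c>0$ exists and $(0,N_c)$ is a window.

Now take any state $\phi$ of $L\times L$ sites, and let $\mu$ be the slope of a supporting line of $\bar E_s$ at $N_s$. Summing over the quarters $K$ gives
\begin{equation}\label{sum}
E[\phi]-L^2\bar E_s(N_s)=\sum_K\big(G_\mu[\phi|_K]-\gamma(\mu)\big)\ge0.
\end{equation}
Equality requires $|\phi|$ to be a pure phase on each quarter. Neighboring quarters agree on their common edge, so strict ordering forces the same pure phase everywhere. Equality in $|\nabla\phi|\ge|\nabla|\phi||$ makes $\arg\phi$ constant. This proves uniqueness outside the windows.

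Inside a window, call an edge a wall if the filling is at most $N_s$ on one side and at least $N_s$ on the other. Minimize the sum of the two adjacent terms of Eq.\,\eqref{sum} under these constraints. The constraints are weakly closed in $H^1$, so the minimum $\sigma$ is attained. If $\sigma=0$, both quarters would carry one pure phase of filling $N_s$, which does not exist. Each quarter has four edges, so a state with $n_w$ walls obeys
\begin{equation}\label{wall}
E[\phi]\ge L^2\bar E_s(N_s)+\sigma n_w/4,\qquad\sigma>0.
\end{equation}
Every supercell of mean filling $N_s$ contains a wall. Its periodic repetition therefore has energy per site strictly above $\bar E_s$.

On the other hand, consider $\psi_-+\theta(x)(\psi_+-\psi_-)$, where $\theta$ is a trapezoid of height one with ramps of width $d$. For large $L$ its plateau can be adjusted to give filling $N_s$. Only the $O(L)$ quarters under the ramps contribute to Eq.\,\eqref{sum}. This establishes the limit $\bar E_s$, and Eq.\,\eqref{wall} gives $n_w=O(L)$ for ground states. Furthermore, a quarter with filling in a fixed compact subinterval of the window costs a fixed energy, and a quarter with very large filling costs more than its atom number. Such quarters hold only $O(L)$ atoms. The constraint on the mean filling then requires dilute and dense quarters each to cover a finite fraction of the system. This completes the proof of (I).

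We turn to the collective excitations of an array. With $f_\pm=u\pm v$, the Bogoliubov equations read $\omega f_\mp=\mathcal L_\pm f_\pm$, where
\begin{equation}
\mathcal L_-=-\tfrac12\nabla^2+U,\qquad \mathcal L_+=\mathcal L_-+2B,
\end{equation}
and $B=\rho(1+\ln\rho)$. Let $\lambda$ be the lowest periodic eigenvalue of $\mathcal L_+$, with eigenfunction $f_0>0$. As for cubic nonlinearities\,\cite{Bronski2001}, this one number decides stability in the whole Brillouin zone.

Indeed, $\mathcal L_-\psi=0$ and $|\nabla f|\ge|\nabla|f||$ give $\mathcal L_-\ge0$ and $\mathcal L_+\ge\lambda$ at every quasimomentum $\bm k$, strictly for $\bm k\ne0$. Each mode satisfies
\begin{equation}
2\omega\,\mathrm{Re}\langle f_+,f_-\rangle=\langle f_+,\mathcal L_+f_+\rangle+\langle f_-,\mathcal L_-f_-\rangle.
\end{equation}
If $\lambda\ge0$, a nonreal $\omega$ would force $\mathcal L_\pm f_\pm=0$ and hence $f_\pm=0$. All frequencies are then real, and we call the array stable. If $\lambda<0$, the lowest squared frequency, $\min_f\langle f,\mathcal L_+f\rangle/\langle f,\mathcal L_-^{-1}f\rangle$, is negative at small $\bm k\ne0$, so the Bloch phonons grow.

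(II) \textit{For all $V_0$ and $d$, each ground-state array continues to stable arrays at all nearby fillings. In particular, no Bogoliubov mode grows in some interval below $N_c$.}

A pure phase of filling $N_*>0$ and chemical potential $\mu_*$ minimizes $G_{\mu_*}$, so it has $\lambda\ge0$. Then $\mathcal L_+$ is strictly positive on functions orthogonal to $\psi$. The implicit function theorem gives a curve of arrays that is analytic in $N_s$, because $g$ is analytic at positive density. Along it, $\mathcal L_+\partial_{N_s}\psi=(\partial_{N_s}\mu)\psi$, and therefore
\begin{equation}\label{sign}
\lambda\,\langle f_0,\partial_{N_s}\psi\rangle=(\partial_{N_s}\mu)\,\langle f_0,\psi\rangle.
\end{equation}
At $N_*$, the derivative $\partial_{N_s}\psi$ is a positive multiple of $\mathcal L_+^{-1}\psi>0$ if $\lambda>0$, and of $f_0$ if $\lambda=0$. Thus $\lambda$ and $\partial_{N_s}\mu$ have the same sign nearby. The value of $G_{\mu_*}$ per site along the curve has a minimum at $N_*$ and second derivative $\partial_{N_s}\mu$. An analytic function of one variable is convex near a minimum, so $\lambda\ge0$ there, which proves (II).

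To go further we need a local density bound of Keller-Osserman type\,\cite{KO}. If $\mu-V\le C$ on a disc of radius $R$, with $C\ge0$, then at its center
\begin{equation}\label{ko}
g(\rho)\le C+4/R^2.
\end{equation}
To see this, set $D=1-r^2/R^2$. At the maximum of $D\psi$ we have $\nabla^2\psi/\psi\le D\nabla^2D^{-1}\le8/(RD)^2$. Equation \eqref{stat} gives $g(D^2\rho)\le D^2g(\rho)\le C+4/R^2$ at that point. The central density is at most this value of $D^2\rho$. Since $g$ is nonpositive below 1 and increasing above 1, Eq.\,\eqref{ko} follows.

For tight wells we can now describe all fillings at once.

(III) \textit{Let $d\ge1$, and let $\omega_h$ exceed a sufficiently large absolute constant. There is exactly one array at each filling. It is unstable for $N_s<N_{\rm sp}$, stable but not the thermodynamic ground state for $N_{\rm sp}\le N_s<N_c$, and the unique ground state for $N_s\ge N_c$. With $\Lambda=\ln(4/3)$,}
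\begin{align}
N_c&=\frac{\pi}{\omega_h}\left[1+\frac{a_c}{\omega_h}+O(\omega_h^{-2})\right],\label{Nc}\\
N_{\rm sp}&=\frac{\pi}{\sqrt e\,\omega_h}\left[1+\frac{a_{\rm sp}}{\omega_h}+O(\omega_h^{-2})\right],\label{Nsp}
\end{align}
\textit{where}
\begin{equation*}
a_c=\frac{13E_R}{16}+\frac19-\frac\Lambda4,\qquad
a_{\rm sp}=\frac{13E_R}{16}-\frac{6\Lambda-1}{12\sqrt e}.
\end{equation*}

The main step is to exclude instabilities at large filling, where perturbation theory fails. We claim that there is a constant $M\ge2$ such that, for large $\omega_h$, every array with $\lambda\le0$ has $\max\rho\le M$. We use a rescaling argument in the manner of Ref.\,\cite{Gidas1981}. Suppose that a sequence of arrays has $\lambda\le0$, $\omega_h\to\infty$ and $\max\rho\to\infty$.

Since $\mathcal L_-\ge\mathcal L_-/\omega_h\ge U/\omega_h$, there is a point $\bm r_0$ at which $U+2\omega_hB\le0$. Define
\begin{equation}\label{eta}
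\eta=\omega_h+|V(\bm r_0)-\mu|+|\nabla V(\bm r_0)|^{2/3}.
\end{equation}
The inequalities $B\ge-e^{-2}$ and $B\ge g\ge-e^{-1}$ give
\begin{equation}\label{point}
V(\bm r_0)-\mu\le\omega_h,\qquad g(\rho(\bm r_0))\le\eta/\omega_h.
\end{equation}
Put $\bm r=\bm r_0+\bm z/\sqrt\eta$. The second derivatives of $V$ are bounded by $\omega_h^2$, and the third by $2\pi\omega_h^2$. Along a subsequence, $(V-\mu)/\eta$ therefore converges locally to a polynomial $P(\bm z)$ of degree at most two.

By Eq.\,\eqref{ko}, $U/\eta$ is bounded on each disc in $\bm z$. The Harnack inequality then bounds $\psi/\psi(\bm r_0)$ above and below there. With Eq.\,\eqref{point}, this gives
\begin{equation}\label{small}
g(\rho)=O(\eta/\omega_h)\quad\text{on each disc in }\bm z.
\end{equation}
Thus $g(\rho)/\eta\to0$, and a subsequence of $\psi/\psi(\bm r_0)$ converges to a positive solution of $(-\frac12\nabla^2+P)\Psi=0$ on the plane. An operator with a positive solution is nonnegative. Testing it with translates of one function shows that $P$ is bounded below. Testing it with wide functions shows that $P$ is not a negative constant.

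If $\omega_h/\eta\to0$, then $P$ is affine and hence constant. Equations \eqref{eta} and \eqref{point} would give $P=-1$, which is excluded. Therefore $\eta=O(\omega_h)$, and $|\nabla V(\bm r_0)|=O(\omega_h^{3/2})$. This puts $\bm r_0$ within $O(\omega_h^{-1/2})$ of a critical point of $V$. It must be a minimum, because $P$ is bounded below. Consequently $V(\bm r_0)$ and $\mu$ are $O(\omega_h)$. At the maximum of $\rho$ we have $V\le\mu+e^{-1}$, so a lattice translate of that maximum lies at bounded $\bm z$. Equation \eqref{small} now bounds $\max\rho$, and this contradiction proves the claim.

Arrays of bounded density can be constructed explicitly. Set
\begin{equation}
\bm z=\sqrt{\omega_h}\,\bm r,\qquad p=\omega_hN_s/\pi,\qquad \psi=\sqrt p\,\varphi,
\end{equation}
and use the measure $d\bm z/\pi$ on one cell, so that $\|\varphi\|=1$. In these variables,
\begin{equation}
H_0=\tfrac12\omega_h(-\nabla_z^2+z^2)+Q+O(z^6/\omega_h),
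\end{equation}
with $Q=-E_R(z_1^4+z_2^4)/3$. The low eigenvalues and eigenfunctions of $H_0$ have asymptotic expansions given by the Rayleigh-Schr\"odinger series around this oscillator\,\cite{Simon1983}. In particular, its periodic ground state is $\chi=e^{-z^2/2}+O(\omega_h^{-1})$, and its gap is $\omega_h+O(1)$.

Let $\mathcal R$ be the inverse of $(H_0-E_0)/\omega_h$ on the complement of $\chi$, extended by $\mathcal R\chi=0$. It is uniformly bounded from $L^2$ to $L^2\cap L^\infty$, by the gap and because the kernel of $(H_0/\omega_h+1)^{-1}$ is dominated by the free one. Write $\varphi=\sqrt{1-\|w\|^2}\,\chi+w$ with $w\perp\chi$, and $m=\mu-E_0$. Equation \eqref{stat} becomes
\begin{equation}\label{fix}
w=\omega_h^{-1}\mathcal R(m\varphi-F),\qquad
m=\langle\chi,F\rangle/\langle\chi,\varphi\rangle,
\end{equation}
where $F=\alpha\varphi^3+p\,\varphi^3\ln\varphi^2$ and $\alpha=p\ln p$.

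Regard $\alpha$ and $p$ as independent bounded parameters. The function $F$ is twice continuously differentiable. For large $\omega_h$, Eq.\,\eqref{fix} is therefore a contraction on a small ball of $L^2\cap L^\infty$, and its solution $w$ is $O(\omega_h^{-1})$ together with two parameter derivatives. The resulting $\varphi$ is an eigenfunction of $H_0+g$ with eigenvalue $E_0+O(1)$, so it is the lowest one and is positive. This yields a curve of arrays for $0<p\le2M$. Conversely, an array with $\max\rho\le M$ has bounded $g$ and $m$. Equation \eqref{fix} gives $w=O(\omega_h^{-1})$ and then $p\le2M$, so the array lies on this curve.

Gaussian integration gives $m=\alpha/2-p/4+O(\omega_h^{-1})$, again with two derivatives in $(\alpha,p)$. Restoring $\alpha=p\ln p$, we obtain, uniformly for $0<p\le2M$,
\begin{align}
\frac{d\mu}{dp}&=\frac{\ln p}{2}+\frac14+O\!\left(\frac{1+|\ln p|}{\omega_h}\right),\notag\\
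\frac{d^2\mu}{dp^2}&=\frac{1+O(\omega_h^{-1})}{2p}.
\end{align}
Hence $d\mu/dp$ changes sign exactly once, at a filling $N_{\rm sp}$ with $p<1$. Since $2\sqrt p\,d\psi/dp$ and $f_0$ both equal $\chi+O(\omega_h^{-1})$, Eq.\,\eqref{sign} shows that $\lambda$ has the sign of $d\mu/dp$.

Any array with $\max\rho>M$ has $\lambda>0$, and can be continued in $\mu$ with $\partial_\mu\psi=\mathcal L_+^{-1}\psi>0$. When $\mu$ is lowered, Eq.\,\eqref{easy} forces it to reach $\max\rho=M$. There it joins the curve just constructed, at a point with $p>1$ and $\lambda>0$, where the continuation is unique. All arrays therefore lie on one curve, along which $N_s$ strictly increases. Every filling occurs, because a minimizer for $E_s$ is an array. Since $E_s'=\mu$, the energy is strictly concave below $N_{\rm sp}$ and strictly convex above it. Its only window is $(0,N_c)$, which proves the three regimes in (III).

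To locate the thresholds, we iterate Eq.\,\eqref{fix} once. Only the radial oscillator states $\mathrm L_n(s)e^{-s/2}$ contribute, where $s=z^2$ and $\mathrm L_n$ is a Laguerre polynomial. Their excitation energies are $2n\omega_h$. The identity $\int_0^\infty e^{-as}\mathrm L_n\,ds=(a-1)^n/a^{n+1}$ gives
\begin{equation}
g_n=\int_0^\infty e^{-s}\mathrm L_n\,g(pe^{-s})\,ds=\frac{p}{2^{n+1}}\left(\tau+\frac n2\right),
\end{equation}
with $\tau=\ln p-\frac12$. The angular average of $Q$ is $-E_Rs^2/4$. Its only matrix elements from the ground state to $n\ge1$ are $Q_1=E_R$ and $Q_2=-E_R/2$. Including the corrections to both $\chi$ and $\varphi$, we find
\begin{equation}
m=g_0-\frac{d}{dp}\sum_{n\ge1}\frac{p\,(g_n^2+2g_nQ_n)}{2n\omega_h}+O(\omega_h^{-2}).
\end{equation}
The error is uniform on $0<p\le2M$. Because $F$ is twice continuously differentiable, it keeps its order after one derivative when $p$ stays away from zero. Summing the series and using $\varepsilon=p^{-1}\int_0^p\mu\,dp$ gives
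\begin{align}
\varepsilon={}&E_0+\frac p4(\ln p-1)-\frac{p^2}{8\omega_h}\left(\Lambda\tau^2+\frac\tau3+\frac19\right)\notag\\
&-\frac{E_R\,p}{32\omega_h}(7\tau+3)+O(\omega_h^{-2}).
\end{align}
The conditions $\varepsilon'=0$ and $(p\varepsilon)''=0$ yield $\ln p=a_c/\omega_h$ and $\ln p=-\frac12+a_{\rm sp}/\omega_h$, up to $O(\omega_h^{-2})$. These are Eqs.\,\eqref{Nc} and \eqref{Nsp}, and (III) is proved.

For $d=5$ and $V_0=10$, the two displayed terms of Eq.\,\eqref{Nc} give $N_c\simeq1.20$, close to the value $1.21$ of the numerical fit in Ref.\,\cite{Nie2023}. That fit cannot be extrapolated, however. It tends to $0.661$, whereas $N_c\sim d/\sqrt{2V_0}$ tends to zero. At the same parameters Eq.\,\eqref{Nsp} gives the estimate $N_{\rm sp}\simeq0.71$. In the tight-well limit the metastable interval covers a fraction $1-e^{-1/2}\simeq39\%$ of the window, independently of $d$.

The critical filling can also be read from the synchronous ($\bm k=0$) spectrum. At bounded $p$, the Bogoliubov matrix differs from $\mathrm{diag}(H_0-E_0,E_0-H_0)$ by a bounded operator. The clusters near $\omega_h$ and $2\omega_h$ are isolated by gaps of order $\omega_h$. Up to $O(\omega_h^{-1})$, their frequencies are thus the eigenvalues of $H_0-\mu+g+B$ within each cluster, and the square symmetry makes this matrix diagonal.

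The quartic term shifts the excitation $(n_x,n_y)$ by $-E_R[n_x(n_x+1)+n_y(n_y+1)]/2$. The interaction shift is the average of $pe^{-s}(2\ln p+1-2s)-g_0$. The weights are $se^{-s}$ for the two dipole modes, $(1-s)^2e^{-s}$ for the breathing mode, and $s^2e^{-s}/2$ for the two quadrupole modes. In this order, and with errors $O(\omega_h^{-1})$, we obtain
\begin{align}
\Omega_1&=\omega_h-E_R,\notag\\
\Omega_2&=2\omega_h-3E_R+p/4,\notag\\
\Omega_{x^2-y^2}&=2\omega_h-3E_R-(p\ln p)/4,\notag\\
\Omega_{xy}&=2\omega_h-2E_R-(p\ln p)/4.\label{freq}
\end{align}
It follows that
\begin{equation}
2\Omega_1-\Omega_{xy}=N_s\,\frac{d\varepsilon}{dN_s}+O(\omega_h^{-1}).
\end{equation}
To leading order, the array thus enters the metastable region when the $xy$ quadrupole frequency crosses twice the dipole frequency. Locating this crossing needs no calibration of the atom number. Equation \eqref{freq} assumes that the interaction is weak compared with $\omega_h$, so it is not quantitative at the point $N_s=3.5$, $V_0=10$ of Ref.\,\cite{Nie2023}, where $p>\omega_h$.

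Wide wells behave differently. Let $\bm a_0$, $\bm a_1$ and $\bm a_2$ be a minimum, a saddle and a maximum of the lattice, so that $V(\bm a_j)=jV_0$.

(IV) \textit{Fix $0<\delta<1/4$. Let $V_0\ge1$, and let $\omega_h$ be below a positive constant that depends only on $\delta$. For each $j=0,1,2$ there is a window whose chemical potential lies within $\delta$ of}
\begin{equation}
\mu^{(j)}=jV_0-\frac{1}{2\sqrt e}.
\end{equation}
\textit{Between its two edge phases, $\rho(\bm a_j)$ jumps from below $\delta$ to above $\rho_0-\delta$. The windows with $j=1,2$ lie above $N_c$.}

For the proof, take any sequence of pure phases with $\omega_h\to0$ and $\mu-jV_0\to\nu$, and place the origin at $\bm a_j$. We have $|V-jV_0|\le\omega_h^2r^2/2$. By Eq.\,\eqref{ko} and elliptic estimates, a subsequence converges locally to a bounded solution $\Psi\ge0$ of
\begin{equation}\label{limit}
-\tfrac12\nabla^2\Psi+g(\Psi^2)\Psi=\nu\Psi
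\end{equation}
on the plane. It has bounded gradient and is even in $x$ and $y$. A pure phase minimizes $G_\mu$ on every quarter, so $\Psi$ minimizes the limiting functional under all compactly supported changes. Its second variation $\mathcal Q[f]=\int f\mathcal L_+f$ is therefore nonnegative.

We show that $\Psi$ is constant, by a version of the planar Liouville argument of Refs.\,\cite{BCN1997,GG1998}. The bounded function $\xi=\partial_x\Psi$ solves $\mathcal L_+\xi=0$. For a cutoff $\zeta$, integration by parts gives
\begin{equation}
\mathcal Q[\,|\xi|\zeta\,]=\mathcal Q[\xi\zeta]=\tfrac12\int\xi^2|\nabla\zeta|^2.
\end{equation}
Choose $\zeta=1$ for $r<R$, $\zeta=2-\ln r/\ln R$ for $R<r<R^2$, and $\zeta=0$ beyond. The right side is $O(1/\ln R)$. Letting $R\to\infty$ in the Cauchy-Schwarz inequality for $\mathcal Q$ shows that $\mathcal L_+|\xi|=0$ weakly. But $|\xi|$ is nonnegative and vanishes on the line $x=0$, so the strong maximum principle gives $\xi\equiv0$. The same holds for $\partial_y\Psi$.

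The constant $\Psi^2$ must minimize $W(\rho)-\nu\rho$. Otherwise, changing it on a large disc would gain energy in proportion to the area, at a cost proportional to the perimeter. Thus $\Psi^2=0$ for $\nu<\mu_0$, $\Psi^2\in\{0,\rho_0\}$ for $\nu=\mu_0$, and $\Psi^2>\rho_0$ for $\nu>\mu_0$.

The sequence was arbitrary. For small $\omega_h$, every pure phase with $|\mu-\mu^{(j)}|\le\delta$ must therefore have either $\rho(\bm a_j)<\delta$ or $\rho(\bm a_j)>\rho_0-\delta$. The first case holds at $\mu^{(j)}-\delta$ and the second at $\mu^{(j)}+\delta$. Both classes are compact and ordered. The largest member of the first and the smallest member of the second have no pure phase between them, so they bound a window. The three ranges of $\mu$ are disjoint and increasing in $j$, which places the last two windows above $N_c$ and proves (IV).

At $j=1$, liquid appears abruptly on the saddles, so that separate droplets coexist with a bridged network. At $j=2$, the voids over the lattice maxima close abruptly. These transitions resemble the morphological transitions of classical liquids on patterned surfaces\,\cite{Lenz1998}. In both windows $\gamma(\mu)<0$, so the energy per atom of the edge phases, $\mu+4\gamma/N_\pm$, is larger at the higher filling. By (I), translational symmetry is nevertheless broken throughout each window. A filling above $N_c$ thus guarantees a periodic ground state for tight wells, but not for wide ones.

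In conclusion, lattice quantum droplets break translational symmetry in their ground state only through phase separation, and the array remains linearly stable for a finite distance below the critical filling. For tight wells there is a single transition, with $N_c\sim d/\sqrt{2V_0}$ and $N_{\rm sp}/N_c\to e^{-1/2}$. For wide wells, bridging and void closing add two first-order transitions. Results (I) and (II) hold for all parameters, including those of Ref.\,\cite{Nie2023}. The thresholds on $\omega_h$ in (III) and (IV) come from compactness arguments and are not explicit, so the number of windows at intermediate $\omega_h$ remains open. Our results do not exclude metastable vacancy patterns. They also concern Eq.\,\eqref{gpe} only, which omits the relative motion of the two components and Mott physics.

\end{document}
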